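\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Positivity and Convergence Radii]{Positivity and Convergence
Radii for Eigenvalues of Tri--diagonal Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L$ be the infinite diagonal matrix with $L_{kk}=k^2$, and let $B$
be the matrix whose only nonzero entries are
$B_{k,k+1}=B_{k+1,k}=k^\alpha$. The eigenvalue of $L+zB$ that starts
from $n^2$ is given by a power series in $z$, with radius of convergence
$R_n$. Adduci, Djakov and Mityagin proved that
$$ R_n\le C_\alpha n^{2-\alpha} $$
for $0\le\alpha<11/6$, using this series up to order twelve and
numerical computations. We give a short proof that uses the series up to
order two, needs no numerical work, and applies to every $\alpha<2$.
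\end{abstract}

\maketitle

\section{Introduction}

The question of how far the perturbation series of a high eigenvalue
converges goes back to the work of J.~Meixner and F.~W.~Sch\"afke
\cite{MS} on the Mathieu equation. This note deals with the
tri--diagonal version of that question studied by J.~Adduci, P.~Djakov
and B.~Mityagin \cite{ADM}.

Fix a real number $\alpha<2$. In $\ell^2(\mathbb N)$, with its standard
basis $e_1,e_2,\dots$, let
\begin{equation}\label{LB}
Le_k=k^2e_k,\qquad Be_k=b_{k-1}e_{k-1}+b_ke_{k+1},
\end{equation}
where $b_0=0$ and $b_k=k^\alpha$ for $k\ge1$. Both operators are defined
on $\operatorname{Dom}(L)=\{g:\sum k^4|g_k|^2<\infty\}$, and there
\begin{equation}\label{forms}
\langle Lg,g\rangle=\sum_{k\ge1}k^2|g_k|^2,\qquad
\langle Bg,g\rangle=2\operatorname{Re}\sum_{k\ge1}k^\alpha
g_k\overline{g_{k+1}}.
\end{equation}

The operator $BL^{-1}$ is compact, being a sum of two weighted shifts
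whose weights tend to zero. So $B$ is symmetric with $L$--bound zero,
and $L+zB$, $z\in\mathbb C$, is a self--adjoint holomorphic family of
type (A) with compact resolvent \cite[Ch.~VII, \S\S1--3]{Kato}. In
particular, for small $|z|$ it has exactly one eigenvalue near $n^2$,
\begin{equation}\label{series}
E_n(z)=\sum_{k=0}^\infty a_k(n)z^k,\qquad a_0(n)=n^2,
\end{equation}
with an eigenvector analytic in $z$. Let $R_n\in(0,\infty]$ be the radius
of convergence of \eqref{series}. We write $E_n(z)$ for the sum of the
series in the whole disc $|z|<R_n$. Two textbook theorems show that it
keeps its spectral meaning there.

\begin{prop}\label{cont}
{\rm(a)} If $|z|<R_n$, then $E_n(z)$ is an eigenvalue of $L+zB$.

{\rm(b)} If $-R_n<x<R_n$, then $E_n(x)$ is the $n$-th smallest eigenvalue
of $L+xB$. In particular, all $a_k(n)$ are real.
\end{prop}

\begin{proof}
(a) We have $(L+zB-E_n(z))L^{-1}=1-T(z)$, where
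$T(z)=(E_n(z)-zB)L^{-1}$ is compact and analytic in the disc. For such a
function, the analytic Fredholm theorem \cite[Theorem VI.14]{RS} says
that $1-T(z)$ is either nowhere invertible or invertible outside a
discrete set. It is not invertible for any small $z$, so it is nowhere
invertible. As $T(z)$ is compact, $1-T(z)$ has a nonzero kernel.

(b) By Rellich's theorem \cite[Ch.~VII, Theorem 3.9]{Kato}, the
eigenvalues of a self--adjoint family of type (A) with compact resolvent
are listed, with multiplicity, by real--analytic functions of the real
parameter. Denote them by $\mu_j(x)$, $x\in\mathbb R$, with
$\mu_j(0)=j^2$. All eigenvalues of $L+xB$ are simple, since for $x\ne0$
the three--term recurrence determines an eigenvector from its first
coordinate. So the curves never meet, and $\mu_1(x)<\mu_2(x)<\cdots$ for
all $x$. Finally, $E_n=\mu_n$ near $0$, hence on $(-R_n,R_n)$.
\end{proof}

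For the Mathieu case $\alpha=0$, the bound $R_n\le Cn^2$ is due to
Meixner and Sch\"afke \cite{MS}, and the matching lower bound to
H.~Volkmer \cite{V}. For $0\le\alpha<2$, Djakov and Mityagin \cite{DM}
obtained $R_n\ge cn^{1-\alpha}$. The statement below is the main theorem
of \cite{ADM} when $0\le\alpha<11/6$. For $11/6\le\alpha<2$ and for
$\alpha<0$ it is conjectured at the end of that paper.

\begin{thm}\label{main}
For every $\alpha<2$ there are $C_\alpha>0$ and $N_\alpha\in\mathbb N$
such that
\begin{equation}\label{goal}
R_n\le C_\alpha n^{2-\alpha},\qquad n\ge N_\alpha.
\end{equation}
\end{thm}

The only earlier proof we know for $0\le\alpha<11/6$ is that of
\cite{ADM}. Following Meixner and Sch\"afke, it starts from the identity
\begin{equation}\label{ray}
E_n(z)=\langle Lg,g\rangle+z\langle Bg,g\rangle
\end{equation}
for a unit eigenvector $g$, and estimates the size of the two terms on
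circles. The resulting bound for $|a_k(n)|$ is useful when
$\alpha<2-2/k$. It is then compared with the asymptotics of
$a_2(n),a_4(n),\dots,a_{12}(n)$. Their leading coefficients are
polynomials in $\alpha$ of degree up to eleven, which are bounded away
from zero on suitable intervals numerically.

We also start from \eqref{ray}, but use only that $\langle Lg,g\rangle$
is positive and $\langle Bg,g\rangle$ is real. In Section~\ref{coef} this
bounds all higher coefficients in terms of $a_2(n)$, so that a large
radius of convergence forces $E_n$ to be close to the parabola
$n^2+a_2(n)z^2$. In Section~\ref{radius} the min--max principle shows
that it is not close, and Theorem~\ref{main} follows.
Section~\ref{disc} contains remarks, including the fact that one may take
$N_\alpha=1$.

No result of \cite{ADM} is used. Proposition~\ref{cont}(a) appears there
with a different proof, based on regularized determinants.

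\section{A bound for $|a_k(n)|$ in terms of $a_2(n)$}\label{coef}

We first recall the second order perturbation formula (cf.\
\cite[Sections 3--4]{DM}). For small $z$, normalize the analytic
eigenvector by $g_n=1$, so that $g_k=O(z)$ for $k\neq n$. Rows $n\pm1$ of
the eigenvalue equation give
$$
g_{n-1}=\frac{zb_{n-1}}{2n-1}+O(z^2),\qquad
g_{n+1}=-\frac{zb_n}{2n+1}+O(z^2),
$$
where $g_0=0$. Row $n$ reads $E_n(z)=n^2+z(b_{n-1}g_{n-1}+b_ng_{n+1})$.
Hence
\begin{equation}\label{a2}
a_1(n)=0,\qquad a_2(n)=\frac{b_{n-1}^2}{2n-1}-\frac{b_n^2}{2n+1}.
\end{equation}
For $n\ge2$ this is $h(n-1)-h(n)$ with $h(u)=u^{2\alpha}/(2u+1)$. Since
$u^{2-2\alpha}h'(u)\to\alpha-\frac12$ as $u\to\infty$, the mean value
theorem gives
\begin{equation}\label{gamma}
\gamma_n:=n^{2-2\alpha}a_2(n)\longrightarrow\tfrac12-\alpha,
\qquad n\to\infty.
\end{equation}

No further coefficient has to be computed. The next proof applies to
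$-E_n(z)/z$ the classical argument for the coefficients of typically real
functions (see W.~Rogosinski \cite{Ro}, and A.~W.~Goodman \cite{Go} for
functions with poles).

\begin{thm}\label{ak}
Let $0<\rho<R_n$. Then
\begin{equation}\label{akb}
|a_k(n)|\,\rho^k\le(k-1)\bigl(n^2-a_2(n)\rho^2\bigr),\qquad k\ge3,
\end{equation}
and, for $|z|\le\rho/2$,
\begin{equation}\label{parab}
\bigl|E_n(z)-n^2-a_2(n)z^2\bigr|
\le6\bigl(n^2-a_2(n)\rho^2\bigr)\,\frac{|z|^3}{\rho^3}.
\end{equation}
\end{thm}

\begin{proof}
Let $0\le\theta\le\pi$. By Proposition~\ref{cont}(a), the identity
\eqref{ray} holds at the point $\rho e^{i\theta}$ with some unit vector
$g$. Since $\langle Bg,g\rangle$ is real,
$$
p(\theta):=-\operatorname{Im}\bigl(e^{-i\theta}E_n(\rho e^{i\theta})\bigr)
=\langle Lg,g\rangle\sin\theta\ge0.
$$
The coefficients in \eqref{series} are real, so $p$ has the uniformly
convergent expansion
$$
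p(\theta)=\bigl(n^2-a_2(n)\rho^2\bigr)\sin\theta
-\sum_{k\ge3}a_k(n)\rho^k\sin(k-1)\theta.
$$
Using $p\ge0$ and $|\sin j\theta|\le j\sin\theta$, we get for $k\ge3$
\begin{align*}
|a_k(n)|\,\rho^k
&=\frac2\pi\left|\int_0^\pi p(\theta)\sin(k-1)\theta\,d\theta\right|\\
&\le(k-1)\,\frac2\pi\int_0^\pi p(\theta)\sin\theta\,d\theta
=(k-1)\bigl(n^2-a_2(n)\rho^2\bigr).
\end{align*}
This is \eqref{akb}. It implies \eqref{parab}, because $a_1(n)=0$ and
$\sum_{k\ge3}(k-1)2^{3-k}=6$.
\end{proof}

\section{The bound for $R_n$}\label{radius}

On the real axis, a rough two--sided estimate of $E_n$ is enough.

\begin{lem}\label{real}
Let $0\le\alpha<2$ and $K=\sup_{u>0}(2u^\alpha-u^2)<\infty$. If
$m\in\mathbb N$ and $x=m^{2-\alpha}<R_n$, then
\begin{equation}\label{two}
-K\le\frac{E_n(x)}{m^2}\le\Bigl(1+\frac{6n}{m}\Bigr)^2-\frac85.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{forms},
$|\langle Bg,g\rangle|\le\sum k^\alpha(|g_k|^2+|g_{k+1}|^2)
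\le2\sum k^\alpha|g_k|^2$. Therefore
$$
\langle(L+xB)g,g\rangle\ge
m^2\sum_{k\ge1}\bigl((k/m)^2-2(k/m)^\alpha\bigr)|g_k|^2
\ge-Km^2\|g\|^2,
$$
which gives the lower bound.

For the upper bound, take the $n$ vectors
$$
v_k=e_k-e_{k+1}+e_{k+2}-e_{k+3}+e_{k+4},\qquad
k=m,\ m+6,\ \dots,\ m+6(n-1).
$$
By \eqref{forms}, they satisfy
$$
\|v_k\|^2=5,\qquad \langle Lv_k,v_k\rangle\le5(m+6n)^2,\qquad
\langle Bv_k,v_k\rangle\le-8m^\alpha.
$$
An unused index separates the supports of any two of them, so they are
orthogonal both in $\ell^2$ and for the form of the tri--diagonal matrix
$L+xB$. Thus every $g$ in their $n$--dimensional span satisfies
$$
\langle(L+xB)g,g\rangle\le\bigl((m+6n)^2-\tfrac85m^2\bigr)\|g\|^2.
$$
The upper bound now follows from Proposition~\ref{cont}(b) and the
min--max principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\alpha<1/2$, then $a_2(n)>0$ for large $n$, by \eqref{gamma}. The
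right side of \eqref{akb} is nonnegative for every $\rho<R_n$, so
\begin{equation}\label{easy}
R_n\le n\,a_2(n)^{-1/2}=\gamma_n^{-1/2}\,n^{2-\alpha},
\end{equation}
and \eqref{goal} follows from \eqref{gamma}.

Now let $1/2\le\alpha<2$, and suppose that \eqref{goal} fails. Then
$R_n/n^{2-\alpha}\to\infty$ along a subsequence (the value $R_n=\infty$
is allowed). Fix $s\in\mathbb N$ and $r\ge2$, and put
$$
m=sn,\qquad x=m^{2-\alpha},\qquad \rho=rx.
$$
For large $n$ in the subsequence we have $\rho<R_n$. Since
$a_2(n)x^2/m^2=\gamma_ns^{2-2\alpha}$, dividing \eqref{parab} by $m^2$
gives
$$
\left|\frac{E_n(x)}{m^2}-s^{-2}-\gamma_ns^{2-2\alpha}\right|
\le\frac{6\,(s^{-2}-\gamma_ns^{2-2\alpha}r^2)}{r^3}.
$$
Combine this with \eqref{two}, let $n\to\infty$ along the subsequence,
and then let $r\to\infty$. By \eqref{gamma} we obtain, for every
$s\in\mathbb N$,
$$
-K\le s^{-2}+\Bigl(\frac12-\alpha\Bigr)s^{2-2\alpha}
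\le\Bigl(1+\frac6s\Bigr)^2-\frac85.
$$
As $s\to\infty$, the right side tends to $-3/5$. The middle term tends to
$0$ if $\alpha<1$, to $-1/2$ if $\alpha=1$, and to $-\infty$ if
$\alpha>1$. None of these limits lies in $[-K,-3/5]$, a contradiction.
\end{proof}

\section{Further discussion}\label{disc}

1. {\it Every $R_n$ is finite, so one may take $N_\alpha=1$ after
enlarging $C_\alpha$.} Suppose that $R_n=\infty$. Letting
$\rho\to\infty$ in \eqref{akb}, we find that $E_n(z)=n^2+a_2(n)z^2$ and
$a_2(n)\le0$.

If $0\le\alpha<2$, then letting $m\to\infty$ in \eqref{two} forces
$\alpha=1$ and $a_2(n)\le-3/5$. But for $\alpha=1$, formula \eqref{a2}
gives $a_2(n)=-(2n^2-1)/(4n^2-1)>-1/2$.

If $\alpha<0$, then $a_2(n)>0$ for all $n\ge2$, so $n=1$ and
$E_1(x)=1-x^2/3$. This is impossible, since $B$ is now bounded and
$E_1(x)\ge1-\|B\|\,|x|$ for real $x$.
\vspace{3mm}

2. {\it Explicit constants.} For $\alpha<1/2$, \eqref{easy} gives
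$$
\limsup_{n\to\infty}\frac{R_n}{n^{2-\alpha}}
\le\Bigl(\frac12-\alpha\Bigr)^{-1/2}.
$$
For $\alpha=0$ and $n\ge2$ we have $a_2(n)=2/(4n^2-1)$, and hence
$R_n<\sqrt2\,n^2$.
\vspace{3mm}

3. {\it Limits of the method.} Theorem~\ref{ak} depends on the symmetry of
$B$, whereas the auxiliary coefficient estimate of \cite{ADM} also covers
nonsymmetric matrices when $0\le\alpha<1$. Our argument says nothing about
the lower bound $R_n\ge c_\alpha n^{2-\alpha}$, which is also conjectured
in \cite{ADM}.

\end{document}
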